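\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Real}{\mathbb{R}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Dust spacetimes through shell crossing]{Continuation of spherically symmetric dust spacetimes through shell crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Einstein equations for spherically symmetric dust after shells have crossed and the curvature has become infinite. Away from the centre, we continue the Lema\^itre--Tolman--Bondi solutions as Lipschitz metrics which solve the Einstein--Vlasov system in distributions, with the shells passing through each other. In a slicing by spacelike geodesics, the continuation is unique among all measure-valued solutions with radial velocities. It is H\"older stable in a relabeling invariant metric, and it is the limit of smooth solutions as the velocity dispersion vanishes. It persists through further crossings as long as the coordinates are regular and the phase-space curve is bi-Lipschitz.
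\end{abstract}
\maketitle

\section{Introduction}

The Einstein equations for dust are solved in spherical symmetry by the Lema\^itre--Tolman--Bondi (LTB) metrics \cite{Le,To,Bo},
\begin{equation}\label{eq:LTB}
g=-d\tau^2+J^2d\xi^2+R^2d\omega^2,\qquad
R_{\tau\tau}=-\frac{M}{R^2},\quad J_{\tau\tau}=\frac{2MJ}{R^3}-\frac{\varrho}{R^2}.
\end{equation}
Here $\xi$ labels the shells, $\varrho(\xi)\,d\xi$ is their rest mass, and $M(\xi)$ is the enclosed gravitational mass. The constraints are $R_\xi=EJ$ and $M'=E\varrho$, where $E(\xi)^2=R_\tau^2+1-2M/R$. These metrics are basic models of gravitational collapse and of inhomogeneous cosmology.

The density is $\varrho/(4\pi R^2J)$. Even for smooth data, $J$ may vanish in finite time while $R>0$. This is a \emph{shell crossing}. The curvature blows up, and Yodzis, Seifert, and M\"uller zum Hagen \cite{YSM} showed that the singularity can be naked. It is usually discounted as a counterexample to cosmic censorship, because one expects that the shells pass through each other and that the field equations determine what happens next. The problem is to prove this.

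The singularity is known to be weak, and the metric has continuous extensions \cite{Ne,SL}, but these are not determined by the dynamics. Clarke and O'Donnell \cite{CO} proposed to continue the solution as a superposition of several streams of dust. To our knowledge, existence and uniqueness of such a continuation have remained open. Nolan \cite{No} constructed weak solutions in which the singularity becomes a shock; they are not unique and their metric is discontinuous. The crossing of two thin shells is studied in \cite{FK}. For the Einstein--Vlasov system with a smooth distribution function, no singularity forms first away from the centre \cite{RR,DR}, but this does not control the limit of dust.

For the Vlasov--Poisson system in one dimension, weak solutions exist for measure data \cite{ZM,Ha} and may fail to be unique \cite{MMZ}. The uniqueness criteria of \cite{Lo,Mi,Ha} require a bounded or almost bounded density. They do not apply to a stream that has folded, whose density behaves like the inverse square root of the distance to a caustic. Perturbative descriptions of that regime are given in \cite{RFH}.

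In this article we prove that the multi-stream continuation exists, is unique, and is stable. The main result is Theorem~\ref{th:main}. It holds for all dust data with H\"older continuous density and velocity gradient, with no assumption on the type of the crossing. Corollary~\ref{cor:LTB} applies it to the metrics \eqref{eq:LTB}. We do not treat the centre $R=0$, uniqueness is asserted in the coordinates described below, and we obtain a continuation criterion rather than global existence.

Let us explain the construction. It shares its Lagrangian viewpoint with the work of Grunert, Holden, and Raynaud \cite{GHR} on the Camassa--Holm equation. They describe a solution by a curve in Lagrangian coordinates. At wave breaking the derivative $y_\xi$ of the position vanishes, but the sum of $y_\xi$ and the energy density stays bounded above and below. They then compare two solutions by minimizing a norm over relabelings. Both ideas have analogues here. The curve is $\xi\mapsto(y,\chi)$, where $\chi$ is the rapidity of a shell, and the quantity that survives is $|y_\xi|+|\chi_\xi|$.

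Two new difficulties appear. First, when the area radius is used as a coordinate, the geodesic equation contains the unbounded density. We use instead proper distance along spacelike geodesics. The field equations become ordinary differential equations on each slice, and the force is bounded.

Second, the characteristics in \cite{GHR} never cross, and the Lagrangian system there is Lipschitz continuous. Ours has a discontinuous right-hand side. The shells at label distance comparable to $\sigma$ can change $\chi_\xi$ by a fixed amount, and the sum over dyadic $\sigma$ diverges. However, if the curve is nearly straight at scale $\sigma$, they only cross a given shell at times when its $y_\xi$ is small, and the sum converges. We prove that bi-Lipschitz bounds above a scale $r$ imply flatness above that scale (Proposition~\ref{pr:flat}), and that flatness carries the bounds down to the scale $r/2$ (Proposition~\ref{pr:descent}). The argument applies to arbitrary weak solutions, in which a shell might split. Stability then follows from a logarithmic estimate of Yudovich type.

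\section{Solutions in Lagrangian coordinates}

We consider metrics
\begin{equation}\label{eq:metric}
g=-N^2dt^2+dx^2+R^2d\omega^2,\qquad t\ge0,\quad 0\le x\le x_*,
\end{equation}
with $N,R>0$. Set $\Gamma=R_x$, $U=R_t/N$, $A=N_x$, and $m=\frac R2(1+U^2-\Gamma^2)$. A freely falling shell has a position $y$ and a rapidity $\chi$ relative to the normal of the slices, and
\begin{equation}\label{eq:geo}
\dot y=N(t,y)\tanh\chi,\qquad \dot\chi=-A(t,y).
\end{equation}
The distribution of rest mass is a measure $f(t)$ in $(x,\chi)$. By scaling we take its total mass to be one. The Vlasov equation is
\begin{equation}\label{eq:vlasov}
f_t+(N\tanh\chi\,f)_x-(Af)_\chi=0.
\end{equation}
Let $\rho(t)$ be the $x$-marginal of $f(t)$, and let $n_k=\int\cosh\chi\tanh^k\chi\,f\,d\chi$. In the frame $N^{-1}\partial_t,\partial_x$, the energy-momentum tensor is $T^{ab}=n_{a+b}/(4\pi R^2)$ for $a,b\in\{0,1\}$, and it has no angular part. The Einstein equations read
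\begin{gather}
\begin{gathered}
R_x=\Gamma,\qquad N_x=A,\qquad \Gamma_x=\frac m{R^2}-\frac{n_0}R,\qquad U_x=\frac{n_1}R,\\
A_x=-\frac{2mN}{R^3}+\frac{N(n_0-n_2)}{R^2},
\end{gathered}\label{eq:space}\\
R_t=NU,\qquad \Gamma_t=AU+\frac{Nn_1}R,\qquad U_t=A\Gamma-\frac{Nm}{R^2}-\frac{Nn_2}R.\label{eq:time}
\end{gather}
The equations for $\Gamma_x$, $U_x$, and $U_t$ are the $00$, $01$, and $11$ components, and the one for $A_x$ comes from the angular component. For Lipschitz $N$ and $R$ they express $G=8\pi T$ in the distributional sense of \cite{GT}.

Write $\Phi=(R,N,\Gamma,U,A)$. We fix smooth boundary values $\Phi(t,0)=\Phi_0(t)$, $t\ge0$, which have $R,N>0$ and satisfy \eqref{eq:time} with $n_k=0$. They describe an observer in a Schwarzschild or flat region, and they fix the gauge.

System \eqref{eq:space} has the form $\Phi_x=a(\Phi)+\int b(R,N,\chi)f\,d\chi$ with smooth $a$ and $b$, and the first two components of $b$ vanish. With $H$ the Heaviside function, we write it as $\Phi=Z+S$, where
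\begin{equation}\label{eq:ZS}
\begin{aligned}
Z(x)&=\Phi_0(t)+\int_0^xa(Z+S)\,dx',\\
S(x)&=\int H(x-y)\,b(R(y),N(y),\chi)\,df(y,\chi).
\end{aligned}
\end{equation}
Since $R$ and $N$ are components of $Z$, this is a Volterra equation for $Z$. It has a unique local solution for every compactly supported $f$.

\begin{definition}
Let $Q_B=[1/B,x_*-1/B]\times[-B,B]$. The set $\A_B(t)$ consists of the probability measures supported in $Q_B$ for which \eqref{eq:ZS} has a solution on $[0,x_*]$ with $|Z|\le B$ and $R,N\ge1/B$.
\end{definition}

Thus $B$ measures the regularity of the coordinates and the distance from the centre. It puts no restriction on the density. Below, times lie in a fixed interval $[0,\bar T]$, and the positive constants $c,C$ may depend on $B$, $\bar T$, $x_*$, and $\Phi_0$.

\begin{lemma}\label{lem:field}
Let $f\in\A_B(t)$ and let $\tilde f$ be supported in $Q_{2B}$. Suppose that they are the laws of $(y,\chi)$ and $(\tilde y,\tilde\chi)$ under a probability measure $\pi$, and set
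\[
h=|t-\tilde t|+\int(|y-\tilde y|+|\chi-\tilde\chi|)\,d\pi.
\]
There is $h_B>0$ such that, if $h\le h_B$, then $\tilde f\in\A_{2B}(\tilde t)$ and
\begin{equation}\label{eq:field}
|Z-\tilde Z|\le Ch,\qquad |\Phi-\tilde\Phi|(x\pm)\le Ch+C\pi\{|y-x|\le|y-\tilde y|\}.
\end{equation}
\end{lemma}

\begin{proof}
As long as $\tilde Z$ obeys the bounds defining $\A_{2B}$, both $Z$ and $\tilde Z$ are Lipschitz in $x$. If $|y-x|>|y-\tilde y|$, then $y$ and $\tilde y$ are on the same side of $x$. Hence
\[
|S-\tilde S|(x\pm)\le Ch+C\sup_{[0,x]}|Z-\tilde Z|+C\pi\{|y-x|\le|y-\tilde y|\}.
\]
The integral in $x$ of the last term is at most $Ch$. Gronwall's lemma gives \eqref{eq:field}. For small $h$, the bounds on $\tilde Z$ therefore persist up to $x_*$.
\end{proof}

The function $A(t,\cdot)$ is the sum of a Lipschitz function and a nondecreasing one, and it jumps at the atoms of $\rho(t)$. Following \cite{Ha}, we use measures on curves and a differential inclusion.

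\begin{definition}
A \emph{Lagrangian solution} on $[0,T]$ is a probability measure $\mu$ on curves $p=(y_p,\chi_p)\in C([0,T],\Real^2)$ with two properties. For some $B$, its marginals $f(t)$ belong to $\A_B(t)$ for all $t$. Moreover, $\mu$-almost every curve is Lipschitz and satisfies, for almost every $t$,
\begin{equation}\label{eq:incl}
\dot y=N(t,y)\tanh\chi,\qquad -\dot\chi\in[A(t,y-),A(t,y+)].
\end{equation}
\end{definition}

The curves are uniformly Lipschitz. By Fatou's lemma, \eqref{eq:incl} is preserved under uniform limits, so it holds on the whole compact set $\PP=\operatorname{supp}\mu$. By Lemma~\ref{lem:field}, $Z$ is Lipschitz in $(t,x)$, and in particular so are $N$ and $R$. The force is
\begin{equation}\label{eq:A}
A(t,x)=Z_5(t,x)+\int H(x-y_e)\,\beta_e\,d\mu(e),\qquad
\beta_e(t)=\frac{N(t,y_e)}{R(t,y_e)^2\cosh\chi_e}.
\end{equation}
The weights $\beta_e$ are uniformly Lipschitz in $t$ and lie in $[c,C]$. On any interval $I$, the oscillations of $A$ and of $\partial_xZ_5=-2mN/R^3$ are at most $C(|I|+\rho(t,I))$.

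For $p,q\in\PP$, let $M_{pq}(t)$ and $M_{pq}^\circ(t)$ be the $\rho(t)$-measures of the closed and the open interval between $y_p$ and $y_q$. With $w=y_q-y_p$ and $\omega=\chi_q-\chi_p$, we obtain
\begin{equation}\label{eq:pair}
\begin{aligned}
\dot w&=a_{pq}\,\omega+O(|w|),&& c\le a_{pq}\le C,\\
\dot\omega&=-\kappa\sign w+O(|w|),&& cM^\circ_{pq}\le\kappa\le CM_{pq}.
\end{aligned}
\end{equation}
Where $w=0$, the second line is replaced by $|\dot\omega|\le CM_{pq}$.

\begin{lemma}\label{lem:smooth}
Let $t_0<\bar T$. A smooth datum $f_0\in\A_B(t_0)$ has a smooth solution of \eqref{eq:vlasov}--\eqref{eq:time}. It lies in $\A_{2B}$ on a time interval whose length depends only on $B$.
\end{lemma}

\begin{proof}
We iterate, computing $\Phi$ from \eqref{eq:ZS} and transporting $f_0$ by \eqref{eq:geo}. The speeds are bounded, so by Lemma~\ref{lem:field} the iterates stay in $\A_{2B}$ for a time depending only on $B$. The flow is Hamiltonian in $(x,\sinh\chi)$, which gives $\rho\le C\|f_0\|_\infty$. Hence $A_x$ is bounded, and the last term in \eqref{eq:field} is at most $C\|f_0\|_\infty\sup|y-\tilde y|$. The flows therefore converge uniformly, as in Picard's theorem. Since $\Phi(t,\cdot)$ has one more derivative than $f(t)$, smoothness follows by differentiating the flow and using Gronwall's lemma.

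Let $e_1,e_2,e_3$ be the left-hand sides minus the right-hand sides in \eqref{eq:time}. From \eqref{eq:vlasov} and \eqref{eq:space} we have
\[
\partial_tn_0+(Nn_1)_x=-An_1,\qquad \partial_tn_1+(Nn_2)_x=-An_0,\qquad m_x=\Gamma n_0+Un_1.
\]
Using these identities, we find
\[
\partial_xe_1=e_2,\qquad
\partial_xe_2=\Big(\frac{n_0}{R^2}-\frac m{R^3}\Big)e_1+\frac{Ue_3-\Gamma e_2}R,\qquad
\partial_xe_3=-\frac{n_1}{R^2}e_1.
\]
The $e_i$ vanish at $x=0$, and hence everywhere.
\end{proof}

\section{Regularity of the phase-space curve}

\begin{definition}
Fix $0<\gamma<1$. A \emph{dust datum} is a measure $f_0=(y_0,\chi_0)_\#(\varrho\,d\xi)$ which belongs to some $\A_B(0)$, where $y_0,\chi_0\in C^{1,\gamma}([0,1])$, $y_0'>0$, $\varrho\in C^\gamma([0,1])$, and $\varrho>0$ on $(0,1)$.
\end{definition}

In this section $\mu$ is any Lagrangian solution on $[0,T]$ with a dust datum, and constants may also depend on the datum. Each $p\in\PP$ has a label $\xi_p$, defined by $y_p(0)=y_0(\xi_p)$. Every label in $[0,1]$ occurs, since $\PP$ is compact. A priori, several curves may share a label. We write $|p-q|=|\xi_p-\xi_q|$ and
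\[
D_{pq}=\frac{y_q-y_p}{\xi_q-\xi_p},\qquad X_{pq}=\frac{\chi_q-\chi_p}{\xi_q-\xi_p}.
\]
The distribution of $|e-p|$ under $\mu(de)$ has a bounded density.

\begin{definition}
Let $0<r\le1/4$. The solution is \emph{$(K,r)$-regular} if
\begin{equation}\label{eq:reg}
K^{-1}\le|D_{pq}|+|X_{pq}|\le K\quad\text{on $[0,T]$ whenever }|p-q|\ge r.
\end{equation}
It is \emph{regular} if this holds with one $K$ for all $r$.
\end{definition}

By \eqref{eq:pair}, there is $\eta=\eta_K\in(0,\min y_0')$ such that, for the pairs in \eqref{eq:reg},
\[
|D_{pq}|\le\eta\quad\text{implies}\quad|\dot D_{pq}|\ge\eta.
\]
A component of $\{t:|D_{pq}|<\eta\}$ is called a \emph{passage} of the pair. During a passage, $D_{pq}$ moves monotonically from $\pm\eta$ to $\mp\eta$, unless it is stopped by the final time $T$.

\begin{lemma}\label{lem:basic}
Let the solution be $(K,r)$-regular. If $|p-q|\ge r$, the pair has at most $C_K$ passages, and
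\begin{equation}\label{eq:sub}
|\{t:|D_{pq}(t)|\le h\}|\le C_Kh\qquad\text{for all }h>0.
\end{equation}
For all $p,q\in\PP$,
\begin{equation}\label{eq:up}
\sup_t\big(|y_q-y_p|+|\chi_q-\chi_p|\big)+\int_0^TM_{pq}\,dt\le C_K\max(|p-q|,r).
\end{equation}
\end{lemma}

\begin{proof}
Let $|p-q|\ge r$. Since $|\dot D_{pq}|\le C_K$, a complete passage lasts at least $2\eta/C_K$. This bounds the number of passages, and \eqref{eq:sub} follows. Integrating the second line of \eqref{eq:pair} between consecutive zeros of $w$ gives $\int M^\circ_{pq}\,dt\le C_K|p-q|$. If $|e-p|\ge r$, then $y_e=y_p$ only finitely often. Hence $\int\rho(t,\{y_p\})\,dt\le Cr$, and likewise for $q$. This proves \eqref{eq:up} for such pairs.

If $|p-q|<r$, choose $z$ whose label distances from $p$ and from $q$ lie in $[r,2r]$. Then use the triangle inequality and $M_{pq}\le M_{pz}+M_{zq}$.
\end{proof}

\begin{proposition}\label{pr:flat}
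For $K\ge1$ and $0<\alpha<\gamma$ there is a constant $F_K$, independent of $r$, such that every $(K,r)$-regular solution satisfies
\begin{equation}\label{eq:flat}
|D_{pq}-D_{pe}|\le F_K|e-p|^\alpha\quad\text{if }\ \tfrac r2\le|q-p|\le|e-p|\ \text{ and }\ |e-p|\ge r.
\end{equation}
\end{proposition}

\begin{proof}
In this proof $C$ may depend on $K$. Fix $p$. Given $q,q'$ with $|q-p|\le\ell:=|q'-p|$ and $\ell\ge r$, set $\lambda=(\xi_q-\xi_p)/(\xi_{q'}-\xi_p)$. For any quantity $u$ attached to the curves, write
\[
\Delta u=u_q-(1-\lambda)u_p-\lambda u_{q'}.
\]
Define
\[
\Theta(t)=1+\sup_{q,q'}\ \sup_{s\le t}\ \ell^{-1-\gamma}|\Delta y(s)|,
\]
which is finite by \eqref{eq:up}. We shall prove that
\begin{equation}\label{eq:goal}
\Theta(T)\le C\exp\big(C\sqrt{\log(1/r)}\big).
\end{equation}
This suffices. Indeed, we may apply \eqref{eq:goal} with $\min(\ell,1/4)$ in place of $r$, which gives $|\Delta y|\le C_\alpha\ell^{1+\alpha}$. Thus $|D_{pq}-D_{pq'}|\le2C_\alpha\ell^\alpha$ when $|q-p|\ge\ell/2$. Summing along a chain of labels whose distances from $p$ are halved, we get \eqref{eq:flat}.

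Choose $q_*$ with $|q_*-p|=r$ and let $D_*=D_{pq_*}$. The same summation gives, for all $z\in\PP$,
\begin{equation}\label{eq:aff}
|y_z-y_p-(\xi_z-\xi_p)D_*|\le C\Theta\max(|z-p|,r)^{1+\gamma}.
\end{equation}

\emph{Step 1: the equation for $\Delta y$.} Let $I(s)$ be the convex hull of $y_p,y_q,y_{q'}$, and set $\bar M=M_{pq}+M_{pq'}$. By \eqref{eq:up}, $|I|\le C\ell$ and $\int\bar M\,dt\le C\ell$. Expanding \eqref{eq:incl} about $p$ and using \eqref{eq:A}, we find
\begin{align*}
\frac d{dt}\Delta y&=\frac{N(t,y_p)}{\cosh^2\chi_p}\,\Delta\chi+O\big(|\Delta y|+\ell(\ell+\bar M)\big),\\
\frac d{dt}\Delta\chi&=-\int\beta_eh_e\,d\mu(e)+O\big(|\Delta y|+\ell(\ell+\bar M)\big).
\end{align*}
Here
\[
h_e=H(y_q-y_e)-(1-\lambda)H(y_p-y_e)-\lambda H(y_{q'}-y_e),
\]
and $H(0)$ stands for a number in $[0,1]$ which may depend on the term and on time. Note that $h_e=0$ when $y_e\notin I$. Initially $\Delta y$ and $\Delta\chi$ are $O(\ell^{1+\gamma})$. Fix $t$ and put $W(s)=\int_s^tN(s',y_p)\cosh^{-2}\chi_p\,ds'$. Integrating twice, we get
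\begin{equation}\label{eq:duh}
|\Delta y(t)|\le C\ell^{1+\gamma}\Big(1+\int_0^t\Theta\,ds\Big)+\Big|\iint_0^tW\beta_eh_e\,ds\,d\mu(e)\Big|.
\end{equation}
The function $W$ is Lipschitz and $0\le W(s)\le C(t-s)$. We split the last integral at $|e-p|=\Lambda\ell$, where $\Lambda\ge2$ will be large. Constants which depend on $\Lambda$ are marked.

\emph{Step 2: the shells with $|e-p|\le\Lambda\ell$.} By \eqref{eq:up}, replacing $\beta_e$ by $\beta_p$ costs $C_\Lambda\ell^2$. For almost every $s$ we have $D_*\ne0$. Let $h_e^0$ be obtained from $h_e$ by replacing each $y_z-y_e$ by $D_*(\xi_z-\xi_e)$. Then $h_e^0=0$ for $|e-p|>\ell$. The integral $\int h_e^0\,d\mu$ equals, up to sign, the second difference $\Delta$ of a primitive of $\varrho$, so it is $O(\ell^{1+\gamma})$.

By \eqref{eq:aff}, $h_e\ne h_e^0$ requires $|D_*|\,|e-z|\le C_\Lambda\Theta\ell^{1+\gamma}$ for some $z\in\{p,q,q'\}$. These shells have mass at most
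\[
C_\Lambda\min\Big(\ell,\frac{\Theta\ell^{1+\gamma}}{|D_*|}\Big)\le\frac{C_\Lambda\Theta\ell^{1+\gamma}}{|D_*|+r}.
\]
The contribution of the near shells to \eqref{eq:duh} is therefore at most
\begin{equation}\label{eq:near}
C_\Lambda\ell^{1+\gamma}\int_0^t(t-s)\frac{\Theta(s)}{|D_*(s)|+r}\,ds.
\end{equation}

\emph{Step 3: the shells with $\sigma:=|e-p|>\Lambda\ell$.} If $\Lambda$ is large, \eqref{eq:up} and \eqref{eq:pair} give $|y_z-y_p|+|\dot y_z-\dot y_p|\le\eta\sigma/2$ for $z=q,q'$. Hence $h_e=0$ outside the passages of the pair $(p,e)$. During a passage, the three functions $y_e-y_z$, $z\in\{p,q,q'\}$, are monotone in the same direction, with speed at least $\eta\sigma/2$.

Consider a passage during which $y_e$ enters $I$, at a time $s_0\le t$. At that time $y_e=y_z$ for one of the three curves, so \eqref{eq:aff} yields $|D_*(s_0)|\le C\Theta(s_0)\sigma^\gamma$. A second use of \eqref{eq:aff} gives $|I(s_0)|\le C\Theta(s_0)\ell\sigma^\gamma$. We also have $|I|\le C\ell$. Thus, within this passage, $h_e$ vanishes outside $[s_0,s_0+\tau]$, where
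\[
\tau=C\,\frac\ell\sigma\,\min\big(1,\Theta(s_0)\sigma^\gamma\big).
\]

If $t\le s_0+\tau$, the passage contributes $O(\tau^2)$ to $\int_0^tW\beta_eh_e\,ds$. Otherwise each $y_e-y_z$ has a zero $t_z\in[s_0,s_0+\tau]$. Since $W\beta_e$ is Lipschitz, the contribution is then
\[
\pm(W\beta_e)(t_p)\,\big(t_q-(1-\lambda)t_p-\lambda t_{q'}\big)+O(\tau^2).
\]

Let $v=(\dot y_e-\dot y_p)(t_p)$, so that $|v|\ge\eta\sigma$. Between the first and the last of the three zeros we have $y_e\in I$, and hence
\[
\dot y_e-\dot y_z=N(s,y_p)(\tanh\chi_e-\tanh\chi_p)+O(\ell).
\]
On this time interval, $N(s,y_p)$ and $\chi_p$ change by $O(\ell/\sigma)$. The difference $\chi_e-\chi_p$ is $O(\sigma)$, and by \eqref{eq:pair} it changes by at most $C\int(\bar M+\ell)\,ds\le C\ell$. Consequently $\dot y_e-\dot y_z=v+O(\ell)$ there. Integrating from $t_p$ to $t_z$ gives $v(t_z-t_p)=(y_z-y_p)(t_p)+O(\ell\tau)$, so that
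\[
v\big(t_q-(1-\lambda)t_p-\lambda t_{q'}\big)=\Delta y(t_p)+O(\ell\tau)=O\big(\Theta(t_p)\ell^{1+\gamma}\big).
\]
In either case, the passage contributes at most
\begin{equation}\label{eq:far}
C\ell^{1+\gamma}\,\frac{(t-t_p)\Theta(t_p)}\sigma+C\Theta(t)\,\ell^2\sigma^{\gamma-2},
\end{equation}
where the first term is absent in the first case. There are at most $C$ passages. The integral of the second term over $\sigma>\Lambda\ell$ is at most $C\Lambda^{\gamma-1}\Theta(t)\ell^{1+\gamma}$.

\emph{Step 4: conclusion.} Define a measure on $[0,T]$ by
\[
\nu=\frac{ds}{|D_*(s)|+r}+\int_{|e-p|\ge r}\frac1{|e-p|}\sum_{s:\,y_e(s)=y_p(s)}\delta_s\ d\mu(e).
\]
It does not depend on $q$ or $q'$, and its total mass satisfies $|\nu|\le C\log(1/r)$ by Lemma~\ref{lem:basic}. From \eqref{eq:duh}--\eqref{eq:far},
\[
\Theta(t)\le C+C\int_0^t\Theta\,ds+C\Lambda^{\gamma-1}\Theta(t)+C_\Lambda\int_{[0,t)}(t-s)\Theta\,d\nu.
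\]
Fix $\Lambda$ so large that the third term can be absorbed. Gronwall's lemma removes the second, and leaves
\[
\Theta(t)\le C+C\int_{[0,t)}(t-s)\Theta\,d\nu.
\]
We iterate this inequality. A product of $n$ consecutive time differences is at most $(T/n)^n\le T^n/n!$, and the ordered $n$-tuples of times have $\nu^{\otimes n}$-measure at most $|\nu|^n/n!$. Hence
\[
\Theta(T)\le C\sum_{n\ge0}\frac{(CT|\nu|)^n}{(n!)^2}\le C\exp\big(2\sqrt{CT|\nu|}\big),
\]
which is \eqref{eq:goal}.
\end{proof}

The next result shows that it is enough to check regularity at finite resolution.

\begin{proposition}\label{pr:descent}
For every $K$ there are $K'$ and $r_0>0$ such that every $(K,r_0)$-regular solution is regular with constant $K'$.
\end{proposition}

\begin{proof}
We choose $K'\ge K$ in terms of $K$ alone, and then $r_0$. We write $o(1)$ for a quantity which tends to zero with $r_0$ when $K'$ is fixed, and we take $\alpha=\gamma/2$. By induction it suffices to show that a solution which is both $(K,r_0)$-regular and $(K',r)$-regular, with $r\le r_0$, is $(K',r/2)$-regular.

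Let $r/2\le|q-p|<r$, and write $D=D_{pq}$ and $X=X_{pq}$. Choose $q_0$ with $|q_0-p|=r_0$ and set $D_0=D_{pq_0}$. By Proposition~\ref{pr:flat},
\[
|D-D_0|\le\epsilon:=F_{K'}r_0^\alpha.
\]
In particular $|D|\le K+1$ for small $r_0$. For $\sigma=|e-p|\ge2r$, the same proposition gives $|D-D_{pe}|\le\phi(\sigma)$, where
\[
\phi(\sigma)=F_{K'}\sigma^\alpha\ \text{ if }\sigma<r_0,\qquad
\phi(\sigma)=F_K\sigma^\alpha+\epsilon\ \text{ if }\sigma\ge r_0.
\]
If $y_e$ lies between $y_p$ and $y_q$, then $|D_{pe}|\le|D|\,|q-p|/\sigma\le|D|/2$, which forces $|D|\le2\phi(\sigma)$.

Let $\mathcal J$ be a time interval on which $|D|\le h$. By \eqref{eq:sub}, the time in $\mathcal J$ which $y_e$ spends between $y_p$ and $y_q$ is at most a constant times $\min(2\phi(\sigma),h)\,|q-p|/\sigma$. The constant is $C_K$ for $\sigma\ge r_0$ and $C_{K'}$ otherwise. The shells with $\sigma<2r$ have mass at most $C|q-p|$. We integrate over $e$, using $\min(F_K\sigma^\alpha,h)\le(F_K\sigma^\alpha h)^{1/2}$ and $\epsilon\log(1/r_0)=o(1)$. With \eqref{eq:pair}, this gives
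\begin{equation}\label{eq:kick}
\int_{\mathcal J}|\dot X|\,dt\le C\int_{\mathcal J}\Big(\frac{M_{pq}}{|q-p|}+|D|\Big)dt\le C_K\big(|\mathcal J|+\sqrt h\big)+o(1).
\end{equation}
Taking $\mathcal J=[0,T]$ and $h=K+1$, we obtain $|D|+|X|\le K_1$, where $K_1$ depends only on $K$.

For the lower bound, let $\eta=\eta_K$, let $C_1=C_1(K)$ bound $|\dot D_0|$, and let $h\le\eta$ be a small number depending only on $K$. Suppose that $|D(t_1)|\le h/4$, and set $\mathcal J=[t_1-h/(4C_1),t_1]$. If $\epsilon\le h/4$, then $|D_0|\le3h/4$ on $\mathcal J\cap[0,T]$. Hence $\mathcal J$ lies in a passage of $(p,q_0)$, and $|D|\le h$ on $\mathcal J$.

The increment of $D_0$ over $\mathcal J$ has size at least $\eta|\mathcal J|$. For small $r_0$, that of $D$ has size at least $\eta|\mathcal J|/2$, so $|\dot D|\ge\eta/2$ somewhere in $\mathcal J$. At that time $|X|\ge c\eta$ by \eqref{eq:pair}, provided $h$ is small. By \eqref{eq:kick}, the oscillation of $X$ on $\mathcal J$ is at most $c\eta/2$ if first $h$ and then $r_0$ are small. Thus $|X(t_1)|\ge c\eta/2$. We may take $K'=\max\big(K,K_1,4/h,2/(c\eta)\big)$.
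\end{proof}

\begin{corollary}\label{cor:sheet}
A regular solution has exactly one curve $(y,\chi)(\cdot,\xi)$ for each label. The maps $\xi\mapsto(y,\chi)(t,\xi)$ are uniformly bi-Lipschitz, and $y(t,\cdot)$ is bounded in $C^{1,\alpha}$ for every $\alpha<\gamma$. For almost every $t$, the function $A(t,\cdot)$ is continuous, so that the shells satisfy \eqref{eq:geo} and $f$ satisfies \eqref{eq:vlasov}.
\end{corollary}

\begin{proof}
Let $r\to0$ in \eqref{eq:up} and \eqref{eq:flat}. Two shells with different labels meet only finitely often. By Fubini's theorem, $\rho(t)$ has no atoms for almost every $t$.
\end{proof}

\section{Stability modulo relabeling}

\begin{definition}
For compactly supported probability measures $f$ and $\tilde f$, let
\[
d(f,\tilde f)=\inf\big\|\,|y-\tilde y|+|\chi-\tilde\chi|\,\big\|_{L^\infty}.
\]
The infimum is over all ways of writing $f$ and $\tilde f$ as the laws of $(y,\chi)$ and $(\tilde y,\tilde\chi)$ on a common probability space of labels.
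\end{definition}

This is the $\infty$-Wasserstein metric. It takes the place of the infimum over relabelings in \cite{GHR}. We allow general label spaces because a solution with velocity dispersion is not carried by a curve.

\begin{proposition}\label{pr:stab}
Let $\mu$ be a regular solution on $[0,T]$ with $f(t)\in\A_B(t)$. There are $\delta_0,\theta,C>0$ with the following property. If $\tilde\mu$ is any Lagrangian solution on $[0,T']$, $T'\le T$, and $d(f(0),\tilde f(0))<\delta\le\delta_0$, then $\tilde f(t)\in\A_{2B}(t)$. Moreover, $\mu$ and $\tilde\mu$ have a coupling under which
\[
|y-\tilde y|+|\chi-\tilde\chi|\le C\delta^\theta\quad\text{on }[0,T']\text{ almost surely}.
\]
In particular, $\tilde\mu=\mu$ on $[0,T']$ if the data agree.
\end{proposition}

\begin{proof}
Couple the data with distance at most $\delta$, and attach the curves by disintegrating $\mu$ and $\tilde\mu$ with respect to their initial points. Set
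\[
Y(t)=\delta+\Big\|\sup_{s\le t}|y-\tilde y|\Big\|_{L^\infty},\qquad
V(t)=\delta+\Big\|\sup_{s\le t}|\chi-\tilde\chi|\Big\|_{L^\infty}.
\]
These functions are continuous. As long as $Y+V\le\min(h_B,1/(2B),1/3)$, Lemma~\ref{lem:field} applies. For almost every coupled pair $(p,\tilde p)$, it gives
\begin{align*}
|\dot y_p-\dot y_{\tilde p}|&\le C(Y+V),\\
|\dot\chi_p-\dot\chi_{\tilde p}|&\le C(Y+V)+C\mu\{e:|y_e-y_p|\le2Y\}.
\end{align*}
The last term need not be of order $Y$ at a fixed time. However, \eqref{eq:sub} yields
\[
\int_0^t\mu\{e:|y_e-y_p|(s)\le2Y(t)\}\,ds\le C\int\min\Big(1,\frac{Y(t)}{|e-p|}\Big)d\mu(e)\le CY(t)\log\frac1{Y(t)}.
\]
By Gronwall's lemma, $V\le CY\log(1/Y)$. Therefore
\[
Y(t)\le2\delta+C\int_0^tY\log(1/Y)\,ds,
\]
and $Y(t)\le(2\delta)^{\exp(-Ct)}$. It follows that $Y+V\le C\delta^\theta$ with $\theta=\frac12e^{-CT}$. For small $\delta_0$, the smallness assumption thus holds on all of $[0,T']$.
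\end{proof}

\section{From Lagrangian to Eulerian coordinates}

\begin{definition}
A \emph{weak solution} on $[0,T]$ is a narrowly continuous family $f(t)\in\A_B(t)$, for some $B$, which satisfies \eqref{eq:vlasov} in distributions. Here $\Phi$ is given by \eqref{eq:ZS}, and $A(t,x)$ may be any Borel choice in $[A(t,x-),A(t,x+)]$.
\end{definition}

We use the superposition principle \cite[Theorem 8.2.1]{AGS}: a narrowly continuous family of probability measures which solves a continuity equation with a bounded Borel vector field is the family of marginals of a probability measure on integral curves. Hence every weak solution comes from a Lagrangian solution.

\begin{theorem}\label{th:main}
Let $f_0$ be a dust datum. There are $T^*\in(0,\infty]$ and a map $(y,\chi)$ on $[0,T^*)\times[0,1]$ such that $f(t)=(y,\chi)(t,\cdot)_\#(\varrho\,d\xi)$ has the following properties.
\begin{enumerate}
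\item[(i)] For every $T<T^*$, it is a weak solution on $[0,T]$ with datum $f_0$ and with the regularity stated in Corollary~\ref{cor:sheet}. The metric \eqref{eq:metric} is Lipschitz and satisfies all the Einstein equations \eqref{eq:space}--\eqref{eq:time} in distributions.
\item[(ii)] Every weak solution with datum $f_0$ agrees with $f$ on their common interval of definition.
\item[(iii)] For every $T<T^*$ there are $\delta_1,\theta,C>0$ such that any weak solution $\tilde f$ on $[0,T]$ with $d(f_0,\tilde f(0))\le\delta_1$ satisfies
\begin{equation}\label{eq:holder}
d(f(t),\tilde f(t))\le C\,d(f_0,\tilde f(0))^\theta,\qquad 0\le t\le T.
\end{equation}
Smooth data within distance $\delta_1$ of $f_0$ have smooth solutions on $[0,T]$. As the data tend to $f_0$, their metrics converge uniformly to that of $f$.
\item[(iv)] If $T^*<\infty$, then either no single $B$ gives $f(t)\in\A_B(t)$ for all $t<T^*$, or the bi-Lipschitz constant of $\xi\mapsto(y,\chi)(t,\xi)$ is unbounded as $t\uparrow T^*$.
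\item[(v)] Let $T_b=\sup\{t<T^*:y_\xi>0\text{ on }[0,t]\times[0,1]\}$. Suppose that $T_b<\infty$ and that $f(t)\in\A_B(t)$ for some $B$ and all $t<T_b$. Then $T^*>T_b$, and $y_\xi$ takes negative values immediately after $T_b$.
\end{enumerate}
\end{theorem}

Part (v) says that the first shell crossing never ends the evolution. Part (iv) allows any number of later crossings.

\begin{proof}
\emph{Step 1: a regular solution can be prolonged.} Suppose that $\mu$ is regular on $[0,T]$, with constants $B$ and $K$. We allow $T=0$, where regularity follows from $y_0'>0$. Take $\bar T=T+1$. By Lemma~\ref{lem:smooth} and Proposition~\ref{pr:stab}, smooth data within distance $\delta_0/2$ of $f_0$ have smooth solutions which stay in $\A_{2B}$ up to time $T$. They continue in $\A_{4B}$ up to a common time $T+\tau_0$.

Apply this to mollifications $f_0^n$ of $f_0$. The corresponding measures $\mu^n$ on curves are supported in one compact set, so a subsequence converges narrowly to some $\hat\mu$. By Lemma~\ref{lem:field}, the marginals of $\hat\mu$ lie in $\A_{8B}$, $Z^n\to Z$ uniformly, and $\Phi^n\to\Phi$ boundedly and in $L^1$. Since the weights in \eqref{eq:A} are positive, $x_n\to x$ implies
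\[
A(t,x-)\le\liminf A^n(t,x_n)\le\limsup A^n(t,x_n)\le A(t,x+).
\]
Thus the limiting curves satisfy \eqref{eq:incl}, and $\hat\mu$ is a Lagrangian solution. Equations \eqref{eq:time} pass to the limit in distributions, because the measures $n_k$ only have continuous coefficients.

By Proposition~\ref{pr:stab}, $\hat\mu=\mu$ on $[0,T]$. Let $r_0$ be given by Proposition~\ref{pr:descent} for the constants $8B$ and $2K$. If $|p-q|\ge r_0$, then $D_{pq}$ and $X_{pq}$ change by at most $C\tau_1/r_0$ on $[T,T+\tau_1]$. For small $\tau_1$, the solution $\hat\mu$ is therefore $(2K,r_0)$-regular on $[0,T+\tau_1]$. Hence it is regular there.

\emph{Step 2: proof of} (i)--(iv). Let $T^*$ be the supremum of the times up to which a regular solution exists. Step 1 shows that $T^*>0$, and by Proposition~\ref{pr:stab} these solutions are restrictions of one another. Part (i) follows from Corollary~\ref{cor:sheet} and Step 1. Parts (ii) and (iii) follow from the superposition principle, Proposition~\ref{pr:stab}, Step 1, and Lemma~\ref{lem:field}.

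If both alternatives in (iv) fail, the curves are uniformly Lipschitz in time and extend to $T^*$. By Lemma~\ref{lem:field}, this gives a regular solution on $[0,T^*]$. Step 1 prolongs it, which is a contradiction.

\emph{Step 3: proof of} (v). For $t<T_b$ and $\xi_p<\xi_q$, we have $D=D_{pq}>0$ and $M_{pq}\le C|p-q|$. Write $X=X_{pq}$ and $X_-=\max(-X,0)$. From \eqref{eq:pair} we get
\[
|\dot D|+|\dot X|\le C(1+D+|X|).
\]
Because $\kappa\ge0$, we also get
\[
\frac d{dt}(D+X_-)\ge-C(D+X_-).
\]
Hence $c\le D+X_-\le D+|X|\le C$ on $[0,T_b)$, uniformly in $p$ and $q$. By (iv), $T^*>T_b$.

The function $y_\xi$ is continuous by Corollary~\ref{cor:sheet}, so $y_\xi(T_b,\xi_*)=0$ for some $\xi_*$. For short chords with an endpoint at $\xi_*$, we have $D(T_b)\to0$ as the length tends to zero, and thus $X(T_b)\le-c/2$. These chords are in a decreasing passage, which continues for a time independent of the chord. In the limit, $y_\xi(t,\xi_*)\le-\eta(t-T_b)$ for small $t-T_b>0$.
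\end{proof}

\begin{remark}
The function $\varphi(s)=1/\max(2,\log(1/s))$ is concave and nondecreasing, so $\varphi\circ d$ is a metric with the same topology as $d$. In this metric, \eqref{eq:holder} becomes a Lipschitz estimate. We do not claim one for $d$ itself.
\end{remark}

\section{The Lema\^itre--Tolman--Bondi spacetimes}

It remains to check that the coordinates \eqref{eq:metric} are regular near a shell crossing of \eqref{eq:LTB}. Consider smooth LTB data with $\varrho>0$. The functions $R$ and $J$ are smooth as long as $R>0$. Let $\tau_s(\xi)$ be the first zero of $J(\cdot,\xi)$. At a zero with $R>0$ we have $J_{\tau\tau}<0$. Since $J>0$ before it, this forces $J_\tau<0$, and so $\tau_s$ is smooth. Crossing begins at a minimum of $\tau_s$.

\begin{corollary}\label{cor:LTB}
Suppose that $R>0$ at $(\tau_*,\xi_*)$, where $\tau_*=\tau_s(\xi_*)$. Suppose also that, near $\xi_*$, the function $\tau_s$ is strictly decreasing to the left and strictly increasing to the right. This holds if $\tau_s'(\xi_*)=0<\tau_s''(\xi_*)$.

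Then there are coordinates \eqref{eq:metric} in which the singular point lies on the slice $t=\tau_*$, and in which the part $t<\tau_*$ of the LTB spacetime near that point extends to a full neighbourhood of it. The extension is a Lipschitz solution of the Einstein--Vlasov system in which the shells cross. It is unique and stable in the sense of Theorem~\ref{th:main}.
\end{corollary}

\begin{proof}
The radial spacelike geodesic orthogonal to the shell $\xi_*$ at proper time $t$ can be parametrized by $\xi$. If $\chi$ is the rapidity of the dust relative to its normal, then
\[
\tau_\xi=-J\tanh\chi,\qquad \chi_\xi=J_\tau,\qquad (\tau,\chi)(t,\xi_*)=(t,0).
\]
This system is smooth also where $J=0$. On a small rectangle about $(\tau_*,\xi_*)$, it has a smooth solution with $\tau_t>0$.

We claim that $\tau(\tau_*,\xi)\le\tau_s(\xi)$. For $\xi>\xi_*$ we have $\chi<0$. On an interval where $\tau>\tau_s$, we would have $J<0$, so that $\tau$ decreases while $\tau_s$ increases. Such an interval cannot begin at a point of equality. The case $\xi<\xi_*$ is symmetric. Hence $J>0$ for $t<\tau_*$.

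These geodesics and their arc length are the coordinates \eqref{eq:metric}, with
\begin{gather*}
y_\xi=J/\cosh\chi,\qquad N=\tau_t\cosh\chi,\qquad A=-\chi_t,\\
U=R_\tau\cosh\chi-E\sinh\chi,\qquad \Gamma=E\cosh\chi-R_\tau\sinh\chi.
\end{gather*}
All these functions are smooth in $(t,\xi)$ across $t=\tau_*$, and $N$ and $R$ are positive.

Keep only the shells in the rectangle, and attach thin Schwarzschild regions on both sides by the standard matching. This amounts to continuing $\Phi$ by \eqref{eq:space} with $n_k=0$. On a short time interval we obtain a strip $0\le x\le x_*$, with smooth vacuum values $\Phi_0$ at $x=0$. We continue these values slightly beyond $\tau_*$, and reparametrize later times so that $\Phi_0$ is defined for all $t$.

After a scaling and a time translation, the LTB solution for $t<\tau_*$ is a weak solution with a dust datum, and it lies in a single $\A_B$. By Theorem~\ref{th:main}(ii) and (v), it continues beyond $\tau_*$. Finally, $J$ cannot vanish on an interval of the slice $t=\tau_*$, since $\tau_s=\tau$ would be constant there. The singular point is therefore at positive distance from the attached vacuum regions.
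\end{proof}

\end{document}
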